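# Viscosity solutions for stochastic Volterra control with square-integrable kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the value function of a controlled stochastic Volterra equation as the unique viscosity solution of a Bellman equation on an $L^2$ space of forward curves. The kernels may be singular and need not be of convolution type. The volatility may be controlled, state dependent and degenerate. Fractional kernels with every Hurst index in $(0,1)$ are covered.

## 1. Introduction

We maximise $\mathbb E[\int_0^Tf(r,X_r,\alpha_r)dr+g(X_T)]$ subject to
$$X_s=x(s)+\int_0^sb(s,r,X_r,\alpha_r)\,dr+\int_0^s\sigma(s,r,X_r,\alpha_r)\,dW_r.\tag{1.1}$$
The model case is $(b,\sigma)(s,r,z,a)=K(s-r)(\bar b,\bar\sigma)(z,a)$ with $K(\tau)=\tau^{\mathsf H-1/2}$.

**Best previous results.**

- Possamaï and Talbi [1, Proposition 3.4] characterise the value function as the unique viscosity solution of an equation on $W^{1,2}(0,T)$. Their coefficients must be $W^{1,2}$ in $s$. They leave singular kernels open [1, §7]. They also treat extended systems, assuming affine dependence on the additional state variable.
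- For singular completely monotone kernels, Bolli and de Feo [2] obtain mild solutions and optimal feedbacks. Their dynamics are linear, the noise is additive, and the running cost depends only on the control. Linear–quadratic problems are solved in [3], and problems with uncontrolled volatility and semigroup kernels are studied in [4].
- Without control, Gasteratos and Pannier [5] solve the Kolmogorov equation classically for singular convolution kernels. With multiplicative noise they need $\mathsf H>1/4$. They list viscosity solutions of Bellman equations, the range $\mathsf H\le1/4$, and non-convolution kernels as future work. Additive noise on an $L^2$ state space is treated in [6].
- Gomoyunov [7] treats deterministic Volterra problems, whose equations are of first order.

The general Hilbert-space theorems in [8, 9] require coefficients that are continuous in the state. This fails here: a singular kernel belongs to $L^2$, but the coefficients depend on $x(t)$, which is not continuous on $L^2$.

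**What is new.** Theorem B proves existence, uniqueness and comparison of semicontinuous viscosity solutions for the fully nonlinear Bellman equation. It covers:

1. every convolution kernel $K\in L^2(0,T)$, when $g=0$;
2. with a terminal reward, every kernel continuous on $(0,T]$ with a nonincreasing $L^2$ majorant, hence every $\mathsf H>0$;
3. singular non-convolution and non-separable coefficients, with different kernels in drift and volatility;
4. the extended systems of [1], with nonlinear Lipschitz dependence on the additional variable.

Square integrability of the volatility kernel cannot be weakened, since the stochastic integral requires it. Theorem B follows from an abstract Theorem A, which also contains the Sobolev case.

In Theorem B the drift kernel must also be square integrable, and $f$ must grow at most quadratically. We do not claim smoothness of the value function.

**Method.** We use the forward-curve lift of Viens–Zhang [10] and [1]. The penalty $\int_t^T|x(s)-y(s)|^2\rho(s)ds$ has time derivative $-\rho(t)|x(t)-y(t)|^2$. For a suitable weight $\rho$, this absorbs all the terms created by point evaluation, including those of second order.

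Integral penalties appear for first-order delay problems in Lukoyanov [11]. Relaxing a discontinuous Hamiltonian is Ishii's idea [12], and reducing to finite dimensions is Lions' [13].

## 2. The abstract theorem

Let $H$ be a real separable Hilbert space and $A$ a Polish space. Let $J:H\to L^2(0,T;\mathbb R^n)$ be bounded and linear, and assume that $H_1=\{y:Jy\in C^1([0,T])\}$ is dense in $H$. Put
$$\langle x,x'\rangle_t=\langle x,x'\rangle+\int_t^TJx(s)\cdot Jx'(s)\,ds.$$
The norms $\|\cdot\|_t$ are nonincreasing in $t$ and uniformly equivalent to $\|\cdot\|$. We use Hilbert-sum norms on $H^d$. For a bilinear form $Q$ and $S\in H^d$, write $Q[S]=\sum_jQ(S^j,S^j)$.

The data are Borel maps
$$(B,\Sigma,F):[0,T)\times H\times\mathbb R^n\times A\to H\times H^d\times\mathbb R,\qquad G:H\to\mathbb R.$$
Fix $\ell\ge2$ and $L,\kappa\ge0$ with $16\ell\kappa^2\le1$. Fix also a continuous square-integrable function $m:[0,T)\to[1,\infty)$. Below, unprimed coefficients are evaluated at $(t,x,\xi,a)$ and primed ones at $(t,x',\xi',a)$.

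**(A1)** We have $\|B(t,0,0,a)\|_t+\|\Sigma(t,0,0,a)\|_t\le m(t)$, and
$$\|B-B'\|_t\le L\|x-x'\|+L|\xi-\xi'|,\qquad\|\Sigma-\Sigma'\|_t\le L\|x-x'\|+\kappa|\xi-\xi'|.$$

**(A2)** We have $|F|\le L(1+\|x\|^\ell+|\xi|^2)$. For each $\eta>0$ there is $C_\eta$ with
$$|F-F'|\le\eta(1+\|x\|^{2\ell}+\|x'\|^{2\ell}+|\xi|^2+|\xi'|^2)+C_\eta(\|x-x'\|^2+|\xi-\xi'|^2).$$
The function $G$ satisfies the same bounds with $\xi=\xi'=0$.

**(A3)** For each $x$, the maps $B/(1+|\xi|)$, $\Sigma/(1+|\xi|)$ and $F/(1+|\xi|^2)$ are continuous at each $t<T$, uniformly in $(\xi,a)$. For each $(t,x)$, the set $\{\Sigma(t,x,\xi,a)/(1+|\xi|):\xi,a\}$ is relatively compact.

For functions independent of $\xi$, (A2) amounts to growth of order $\ell$ and uniform continuity on balls. The smallness of $\kappa$ will impose no restriction in the Volterra application.

Controls are progressively measurable $A$-valued processes on $d$-dimensional Wiener space with its augmented filtration. The state equation is
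$$dY_r=B(r,Y_r,\xi_r,\alpha_r)dr+\Sigma(r,Y_r,\xi_r,\alpha_r)dW_r,\qquad Y_t=x,\tag{2.1}$$
where $\xi_r=(JY_r)(r)$ is the *diagonal* of $Y$, defined in Lemma 4. Set
$$\mathcal R(t,x,\alpha)=\mathbb E\Big[\int_t^TF(r,Y_r,\xi_r,\alpha_r)dr+G(Y_T)\Big],\qquad V(t,x)=\sup_\alpha\mathcal R(t,x,\alpha).$$

A **test function** is a function $\phi$ on $[0,T)\times H$, together with a function $\dot\phi(t,x,\xi)$, such that:

- $\phi(t,\cdot)\in C^2(H)$, and $\phi$, $D\phi$ and $(D^2\phi)h$ are jointly continuous in $(t,x)$ for each $h\in H$;
- $\dot\phi$ is a polynomial of degree at most two in $\xi$, with coefficients continuous in $(t,x)$, and
$$\phi(t',x)-\phi(t,x)=\int_t^{t'}\dot\phi(s,x,Jx(s))\,ds.$$

By the uniform boundedness principle, $D^2\phi$ is locally bounded. Every $C^{1,2}$ function is a test function. So is $q^y(t,x)=\|x-y\|_t^2$ for $y\in H_1$, with $\dot q^y=-|\xi-Jy(t)|^2$.

Define the following functions of $(t,x,\xi)$:
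$$\mathcal D^a\phi=\dot\phi+D\phi(B)+\tfrac12D^2\phi[\Sigma],\qquad\mathcal G^a\phi=\mathcal D^a\phi+F,\qquad\mathcal G\phi=\sup_a\mathcal G^a\phi.$$
The Bellman equation is
$$\mathcal Gu(t,x,Jx(t))=0,\qquad u(T,\cdot)=G.\tag{2.2}$$

**Definition.** An upper semicontinuous (usc) function $u:[0,T]\times H\to\mathbb R$ is a *subsolution* if $u(T,\cdot)\le G$ and
$$\limsup_{(t',x')\to(t,x)}\ \sup_\xi\mathcal G\phi(t',x',\xi)\ge0\tag{2.3}$$
whenever $\phi$ is a test function and $u-\phi$ has a local maximum at $(t,x)$ relative to $[0,T)\times H$. A *supersolution* is lower semicontinuous, is at least $G$ at time $T$, and satisfies $\liminf\inf_\xi\mathcal G\phi\le0$ at local minima. A *viscosity solution* is both.

Section 7 shows that in the Volterra case this is the usual relaxation of the equation on continuous curves, and that it is consistent with classical solutions.

**Theorem A.** *Assume (A1)–(A3).*

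1. *If $u$ is a subsolution, $v$ is a supersolution, and $u,-v\le C(1+\|x\|^\ell)$, then $u\le v$.*
2. *Equation (2.1) has a unique square-integrable solution for every control. The function $V$ is continuous, satisfies $|V|\le C(1+\|x\|^\ell)$, and is the unique viscosity solution of (2.2) with this growth.*

If $J=0$ and the variable $\xi$ is absent, then $\ell$ is arbitrary and the comparison proof uses only $C^{1,2}$ test functions. The compactness in (A3) is then the tail condition [8, (3.155)] used in [1]. Taking $H=W^{1,2}$ gives the characterisation of [1].

## 3. The Volterra theorem

Consider the extended system, indexed by $s\in[0,T]$:
$$dY_r(s)=b(s,r,Y_r(r),Y_r(s),\alpha_r)dr+\sigma(s,r,Y_r(r),Y_r(s),\alpha_r)dW_r,\quad Y_t=x.\tag{3.1}$$
If $t=0$ and the coefficients do not depend on $Y_r(s)$, then $X_s=Y_s(s)$ solves (1.1). Coefficients given only for $s>r$ are extended by zero.

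Let $\iota=0$ if $g=0$ and $\iota=1$ otherwise. Write $c=(b,\sigma)$. All data are Borel.

**(V1)** There is $k:[-T,T]\to[1,\infty)$, bounded on $[-T,0]$ and square integrable on $(0,T)$, such that $|c(s,t,0,0,a)|\le k(s-t)$ and
$$|c(s,t,z,y,a)-c(s,t,z',y',a)|\le k(s-t)|z-z'|+C|y-y'|.$$
If $\iota=1$, then $k$ is nonincreasing on $(0,T]$.

**(V2)** For each $y$, the map $t\mapsto c(\cdot,t,z,y,a)/(1+|z|)\in L^2(ds+\iota\delta_T)$ is continuous at each $t<T$, uniformly in $(z,a)$. For each $(t,y)$, the set $\{\sigma(\cdot,t,z,y,a)/(1+|z|):z,a\}$ is relatively compact in $L^2(0,T)$.

**(V3)** The function $g$ is continuous and $|g|\le C(1+|z|^\ell)$ for some $\ell\ge2$. The function $f/(1+|z|^2)$ is bounded and is continuous in $t$, uniformly in $(z,a)$. For each $\eta>0$,
$$|f(t,z,a)-f(t,z',a)|\le\eta(1+|z|^2+|z'|^2)+C_\eta|z-z'|^2.$$

The last bound holds, for example, if the left side is at most $C(1+|z|+|z'|)|z-z'|$. Conditions (V1)–(V2) hold for finite sums of coefficients of the following two types.

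- *Convolution coefficients* $1_{s>t}K(s-t)\bar c(z,a)$, with $K$ as in item 1 or 2 of the introduction. Here $\bar c$ is Lipschitz in $z$ and bounded at $z=0$, uniformly in $a$. Indeed, translation is continuous in $L^2$, and the set in (V2) is bounded and finite dimensional.
- *General coefficients* satisfying (V1) such that, for each $y$, $c/(1+|z|)$ is continuous in $(s,t)$ off the diagonal, uniformly in $(z,a)$. Use Arzelà–Ascoli away from the diagonal and the majorant near it.

**Theorem B.** *Assume (V1)–(V3). There is a continuous integrable weight $\rho\ge1$ on $[0,T)$ such that (3.1) is well posed in $H=L^2(\rho\,ds+\iota\delta_T;\mathbb R^n)$. The value function*
$$V(t,x)=\sup_\alpha\mathbb E\Big[\int_t^Tf(r,Y_r(r),\alpha_r)dr+g(Y_T(T))\Big]$$
*is the unique viscosity solution with growth of order $\ell$ of*
$$\partial_tu+\sup_a\Big\{Du\big(b(\cdot,t,x(t),x(\cdot),a)\big)+\tfrac12D^2u\big[\sigma(\cdot,t,x(t),x(\cdot),a)\big]+f(t,x(t),a)\Big\}=0,\tag{3.2}$$
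*with $u(T,x)=g(x(T))$. Here $Jx=\sqrt\rho\,x$ in the definition. The comparison principle of Theorem A holds.*

*Up to equivalent norms, $H=L^2(0,T)$ if $\iota=0$. If $\iota=1$ and $k(\tau)=C\tau^{\mathsf H-1/2}$ for $\tau>0$, with $0<\mathsf H\le\frac12$, then $H=L^2((T-s)^{2\mathsf H-1}ds+\delta_T)$.*

**Proof, given Theorem A.** Put $\kappa^2=1/(16\ell)$. If $\iota=1$, we may assume that $k$ is continuous on $(0,T]$, replacing it if necessary by $\frac2\tau\int_{\tau/2}^\tau k\in[k(\tau),k(\tau/2)]$. Choose $\lambda>0$ so that $q(\tau)=2\kappa^{-2}e^{-\lambda\tau}k(\tau)^2$ has $\int_0^Tq\le\frac12$.

*The weight.* If $\iota=0$, take $\rho(t)=e^{\lambda(T-t)}$. If $\iota=1$, use the resolvent series
$$\rho(t)=e^{\lambda(T-t)}\sum_{j\ge1}q^{*j}(T-t).$$
In this case $q$ is nonincreasing, so $q(\tau)\le1/(2\tau)$. One of $j$ numbers with sum $\tau$ is at least $\tau/j$. Hence
$$q^{*j}(\tau)\le j2^{1-j}q(\tau/j)\le j^22^{-j}/\tau.$$
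Each $q^{*j}$ is continuous on $(0,T]$, as one sees by splitting the convolution at $\tau/2$. It has integral at most $2^{-j}$. Thus $\rho$ is continuous and integrable. In the power-law case, $q^{*j}(\tau)=e^{-\lambda\tau}C^j\tau^{2\mathsf Hj-1}/\Gamma(2\mathsf Hj)$, which gives the stated space.

In both cases
$$\int_t^Tk(s-t)^2\rho(s)ds\le\tfrac{\kappa^2}2\rho(t),\qquad\max\{1,\iota k(T-t)^2\}\le\rho(t).$$
Let $\mu=\rho\,ds+\iota\delta_T$. It follows that $\int k(s-t)^2\mu(ds)\le C\rho(t)$. Give $H$ the norm $\|x\|^2=\theta\int|x|^2d\mu$, with $\theta>0$ so small that
$$\|k(\cdot-t)\|_t\le\kappa\sqrt{\rho(t)}\quad\text{for all }t<T.\tag{3.3}$$
The space $H_1$ is dense because $C^1([0,T])$ is dense in $L^2(0,T)$.

*The coefficients.* Set
$$(B,\Sigma)(t,x,\xi,a)(s)=c\big(s,t,\xi/\sqrt{\rho(t)},x(s),a\big),\quad F=f\big(t,\xi/\sqrt{\rho(t)},a\big),\quad G(x)=g(x(T)).$$
Then (V1) and (3.3) give (A1) with $m=\sqrt\rho$. Condition (V3) gives (A2).

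For (A3), first note that (V2) also holds in $L^2(\mu)$. When $\iota=1$, this is because $\rho$ is bounded away from $T$ and integrable near $T$, while $c(s,t',z,y,a)/(1+|z|)$ is bounded for $s$ near $T$ and $t'$ near a fixed $t<T$. Both properties in (V2) extend from constants $y$ to simple functions $x$. They then extend to all $x\in H$ by the Lipschitz bound in $y$. The rescaling of $\xi$ preserves time continuity, by continuity of $\rho$, (V1) and (V3).

Finally, apply $J$ to (2.1), and also the bounded functional $x\mapsto x(T)$ if $\iota=1$. By Lemma 4, (2.1) is exactly (3.1) for $\mu$-a.e. $s$, with $\xi_r=\sqrt{\rho(r)}Y_r(r)$. So Theorem A applies. ∎

Any solution of (1.1) with $\mathbb E\int\rho|X|^2<\infty$, in particular one with bounded second moments, defines a solution of (2.1) through the integrals in (3.1). By uniqueness, $V(0,x)$ is the value of the original problem.

## 4. Preliminary estimates

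We use the following variational principle.

**(VP)** *Let $\Gamma$ be a real usc function on a nonempty closed convex subset of a Hilbert space, with $\Gamma(z)\le C-c\|z\|^2$ for some $c>0$. There are linear functionals $p$ of arbitrarily small norm such that $\Gamma-p$ attains its maximum.*

For bounded sets this is the Ekeland–Lebourg theorem [8, Theorem 3.25]. The general case follows by restriction to a large ball. As $p\to0$, the maximisers stay bounded, and the value of $\Gamma$ there is at least $\sup\Gamma-C\|p\|$.

Put $w=m(t)^2(1+\|x\|^2)^\ell+|\xi|^2$. By (A1),
$$1+\|x\|^2+\|B\|^2+\|\Sigma\|^2\le Cw.\tag{4.1}$$
Combining (A1)–(A3) also gives
$$\frac B{1+|\xi|},\ \frac\Sigma{1+|\xi|},\ \frac F{1+|\xi|^2}\ \text{ are continuous in }(t,x),\text{ uniformly in }(\xi,a).\tag{4.2}$$

**Lemma 1.**

(a) *There is a test function $\Lambda$, continuous up to $T$, with $(1+\|x\|^2)^\ell\le\Lambda\le C(1+\|x\|^2)^\ell$ and $\mathcal D^a\Lambda\le-w$.*

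(b) *For $y\in H_1$,*
$$\mathcal D^aq^y\le-\tfrac14|\xi|^2+3|Jy(t)|^2+C(m(t)^2+\|x\|^2+\|y\|^2).$$

(c) *For a test function $\phi$, $\mathcal G^a\phi/(1+|\xi|^2)$ is continuous in $(t,x)$, uniformly in $(\xi,a)$. For fixed $(t,x)$ and $\eta>0$, uniformly in $a$,*
$$|\mathcal G^a\phi(t,x,\xi)-\mathcal G^a\phi(t,x,\xi')|\le\eta(1+|\xi|^2+|\xi'|^2)+C_\eta|\xi-\xi'|^2.$$

**Proof.** (a) Let $N=1+\|x\|_t^2$. By (A1), Young's inequality and $4\ell\kappa^2\le\frac14$,
$$\mathcal D^aN^\ell\le\ell N^{\ell-1}\big(-|\xi|^2+2\|x\|_t\|B\|_t+(2\ell-1)\|\Sigma\|_t^2\big)\le\ell N^{\ell-1}\big(-\tfrac12|\xi|^2+C_1m^2N\big).$$
Take $\Lambda=N^\ell\exp\big((\ell C_1+1)\int_t^Tm^2\big)$.

(b) We have $-|\xi-Jy(t)|^2\le-\frac34|\xi|^2+3|Jy(t)|^2$. Each of $2\|x-y\|_t\|B\|_t$ and $\|\Sigma\|_t^2$ is at most $\frac14|\xi|^2+C(m^2+\|x\|^2+\|y\|^2)$.

(c) The first claim follows from (4.2), because a bounded strongly convergent sequence of operators converges uniformly on the relatively compact set in (A3). The second follows from (A1), (A2) and Young's inequality. ∎

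To treat sub- and supersolutions together, write
$$u_1=u,\quad u_2=-v,\quad\mathcal G_1=\mathcal G,\quad\mathcal G_2\phi=-\mathcal G(-\phi)=\inf_a(\mathcal D^a\phi-F).$$
Each viscosity inequality then says that (2.3) holds for $\mathcal G_i$ at local maxima of $u_i-\phi$.

**Lemma 2.** *This property is equivalent to requiring, for every test function and at every such maximum,*
$$\sup_\xi\frac{\mathcal G_i\phi(t,x,\xi)}{1+|\xi|^2}\ge0.\tag{4.3}$$

**Proof.** If (4.3) fails, Lemma 1(c) shows that (2.3) fails.

Conversely, suppose (2.3) fails at a local maximum $(t,x)$. Choose a closed ball $\mathcal N$ of $[0,T)\times H$, centred there and of radius $r<T-t$, on which the maximum is global and $\mathcal G_i\phi\le-\gamma<0$ for all $\xi$.

Take $y\in H_1$ with $\|y-x\|_0\le r/4$, and put $\psi(t',x')=|t'-t|^2+q^y(t',x')$. Then $\psi\le r^2/16$ at the centre and $\psi\ge9r^2/16$ on the bounding sphere. For small $\theta>0$, Lemma 1(b) gives $\mathcal G_i(\phi+\theta\psi)\le-c(1+|\xi|^2)$ on $\mathcal N$, with $c>0$.

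Such a bound survives the addition of a small linear functional $p$. By (VP), for a suitable small $p$, the function $u_i-\phi-\theta\psi-p$ attains its maximum over $\mathcal N$ off the sphere. There (4.3) fails. ∎

**Lemma 3.** *Let $O\subset\mathbb R^N$ be nonempty, closed and convex. Let $\Gamma_1,\Gamma_2:O\times H\to\mathbb R$ be usc, with $\Gamma_i(z,x)\le C-c(|z|^2+\|x\|^2)$ for some $c>0$. Let $\psi\in C^2(\mathbb R^{2N})$ be nonnegative on $O^2$, and put*
$$S=\sup\{\Gamma_1(z_1,x_1)+\Gamma_2(z_2,x_2)-\psi(z_1,z_2)\}.$$
*For every $\eta>0$ there are points $(z_i,x_i)$, functions $\varphi_i\in C^2(\mathbb R^N)$, and $p_i\in H^*$ with $\|p_i\|\le\eta$, such that:*

(a) *$\Gamma_1(z_1,x_1)+\Gamma_2(z_2,x_2)-\psi(z_1,z_2)\ge S-\eta$;*

(b) *$\Gamma_i(z,x)-\varphi_i(z)-p_i(x)$ has a local maximum at $(z_i,x_i)$;*

(c) *at these points, $|D\varphi_i-D_{z_i}\psi|\le\eta$ and $\operatorname{diag}(D^2\varphi_1,D^2\varphi_2)\le D^2\psi+\eta I$.*

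**Proof.** Let $\bar\Gamma_i$ be the usc envelope of $\sup_x\Gamma_i(\cdot,x)$. The function $\bar\Gamma_1+\bar\Gamma_2-\psi$ has maximum $S$, attained at some $(\bar z_1,\bar z_2)$. Let $Q$ be $D^2\psi$ at this point.

For each $\epsilon>0$, the theorem of sums [14, Theorem 3.2] gives matrices $X_i$ with $\operatorname{diag}(X_1,X_2)\le Q+\epsilon Q^2$, such that $(D_{z_i}\psi,X_i)$ is in the closed superjet of $\bar\Gamma_i$ at $\bar z_i$ relative to $O$. Thus there are superjets $(b_i,X_i')$ at points $z_i'$ with $(z_i',\bar\Gamma_i(z_i'),b_i,X_i')$ arbitrarily close to $(\bar z_i,\bar\Gamma_i(\bar z_i),D_{z_i}\psi,X_i)$.

Put $\varphi_i(z)=b_i\cdot(z-z_i')+\frac12(X_i'+\epsilon I)[z-z_i']$. For $z$ in a small closed ball $O_i$ of $O$ around $z_i'$, and all $x$,
$$\Gamma_i(z,x)-\varphi_i(z)\le\bar\Gamma_i(z_i')-\tfrac\epsilon4|z-z_i'|^2.$$
By the definition of the envelope, the supremum of the left side is $\bar\Gamma_i(z_i')$.

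Apply (VP) on $O_i\times H$. As the perturbation tends to zero, the maximisers satisfy $z_i\to z_i'$ and $\Gamma_i(z_i,x_i)\to\bar\Gamma_i(z_i')$. In particular, they are eventually local maximisers in $O\times H$. Absorb the $z$-part of the perturbation into $\varphi_i$. Taking $\epsilon$ and the successive approximation errors small proves the lemma. ∎

## 5. Comparison

Suppose that $u_1+u_2=u-v$ is positive somewhere. Fix $\delta>0$ such that $u_1+u_2-2\delta\Lambda$ is positive somewhere.

### Step 1. Doubling the space variable

For $0<\varepsilon\le1$, let $M_\varepsilon$ be the supremum over $[0,T]\times H^2$ of
$$\Phi_\varepsilon(t,x_1,x_2)=\sum_i(u_i-\delta\Lambda)(t,x_i)-\frac1{3\varepsilon}\|x_1-x_2\|_t^2.$$
As $\varepsilon\downarrow0$, $M_\varepsilon$ decreases to a positive limit.

By (VP), after subtracting a linear functional of norm at most $\varepsilon$, this function attains a maximum $M$ at some $(\hat t,\hat x_1,\hat x_2)$. Here $\|\hat x_i\|\le R$ and $\Phi_\varepsilon(\hat t,\hat x_1,\hat x_2)\ge M_\varepsilon-C\varepsilon$, with $R,C$ independent of $\varepsilon$. Put $\Delta=\|\hat x_1-\hat x_2\|_{\hat t}$. Evaluating $\Phi_{2\varepsilon}$ at this point gives
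$$\Delta^2/(6\varepsilon)\le M_{2\varepsilon}-M_\varepsilon+C\varepsilon\longrightarrow0.\tag{5.1}$$
If $\hat t=T$, then $M_\varepsilon-C\varepsilon\le G(\hat x_1)-G(\hat x_2)$. Since $G$ is uniformly continuous on balls, $\hat t<T$ for small $\varepsilon$.

Split the perturbation between two functions $\chi_i=\delta\Lambda+(\text{linear})$, so that
$$\sum_i(u_i-\chi_i)(t,x_i)-\frac1{3\varepsilon}\|x_1-x_2\|_t^2\le M,\tag{5.2}$$
with equality at $(\hat t,\hat x_1,\hat x_2)$. Put $\bar\chi_i=\chi_i+\varepsilon(|t-\hat t|^2+\|x-\hat x_i\|^2)$. By (4.1) and Lemma 1(a), for small $\varepsilon$,
$$\mathcal D^a\chi_i\le-\tfrac\delta2w,\qquad\mathcal D^a\bar\chi_i\le-\tfrac\delta2w.\tag{5.3}$$
By (A2), there is $C_0$ independent of $\varepsilon$ such that
$$F(\hat t,\hat x_1,\xi_1,a)-F(\hat t,\hat x_2,\xi_2,a)\le\tfrac\delta4Z+C_0(\Delta^2+|\xi_1-\xi_2|^2),\tag{5.4}$$
where $Z=1+|\xi_1|^2+|\xi_2|^2$.

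Using (5.1), **fix** $\varepsilon$ so small that all of the above holds and
$$4L\varepsilon\le1,\qquad8C_0\varepsilon\le1,\qquad\Big(C_0+\frac{L+4L^2}\varepsilon\Big)\Delta^2\le\frac\delta8.\tag{5.5}$$
Fix also $T_1\in(\hat t,T)$.

### Step 2. A one-sided time estimate

Define
$$U_i(t,y)=\sup_x\{(u_i-\chi_i)(t,x)-\varepsilon^{-1}\|x-y\|_t^2\}.$$
Let $y$ range over a bounded subset of a finite-dimensional subspace $E\subset H_1$. We claim that there is $C_E$ such that
$$U_i(t,y)\le U_i(t',y)+C_E(t'-t),\qquad0\le t\le t'\le T_1.\tag{5.6}$$

Take $\phi=\chi_i+\varepsilon^{-1}q^y-C_Et$. On $[0,T_1]\times H\times\mathbb R^n$, (5.3) and Lemma 1(b) give
$$\mathcal G_i\phi\le-\tfrac\delta2w+\big(L-\tfrac1{4\varepsilon}\big)|\xi|^2+C(1+\|x\|^\ell)-C_E\le-\tfrac\delta4w$$
for $C_E$ large, since $w\ge\|x\|^{2\ell}$. By (4.1), $\mathcal G_i(\phi+p)\le-\frac\delta8w$ for every sufficiently small linear functional $p$.

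By (4.3), a maximum of $u_i-\phi-p$ over $[0,t']\times H$ can therefore occur only at time $t'$. Apply (VP) and let $p\to0$. The supremum of $u_i-\phi$ over $[0,t']\times H$ equals its supremum at time $t'$. This proves (5.6).

### Step 3. Finite-dimensional intermediate points

Put $e=(\hat x_1-\hat x_2)/3$, and let $0<\eta<1$. For a finite-dimensional subspace $E\subset H_1$ and $\beta>0$, set $O=[0,T_1]\times E$ and
$$\Gamma_i(t,y,x)=(u_i-\bar\chi_i)(t,x)-\frac{\|x-y\|_t^2}\varepsilon,\qquad\psi=\frac{\|y_1-y_2\|_{t_1}^2}\varepsilon+\frac{(t_1-t_2)^2}\beta.$$
Since $E\subset H_1$, $\psi$ has a $C^2$ extension to all real times.

Let $P$ be the orthogonal projection onto $E$. By (A3) and density, we can choose $E$ so that
$$\|(I-P)\Sigma(\hat t,\hat x_i,\xi,a)\|\le\eta(1+|\xi|)\quad\text{for all }i,\xi,a.\tag{5.7}$$
Also let $E$ contain good approximations $y_1,y_2$ of $\hat x_1-e$ and $\hat x_2+e$. Taking $t_i=\hat t$ and $x_i=\hat x_i$ then shows that the supremum $S$ in Lemma 3 is at least $M-\eta$, for every $\beta$.

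Lemma 3 gives $(t_i,y_i,x_i)$, $\varphi_i$ and $p_i$, with
$$\Gamma_1+\Gamma_2-\psi\ge M-2\eta.\tag{5.8}$$
Consequently $\|x_i\|$, $\|y_i\|$ and $(t_1-t_2)^2/\beta$ are bounded independently of $\eta,E,\beta$. Having chosen $E$, we can therefore choose $\beta$ so small that
$$C_E|t_1-t_2|\le\eta,\qquad|Jy_2(t_1)-Jy_2(t_2)|\le\eta.\tag{5.9}$$
From now on, limits and $o(1)$ refer to $\eta\to0$.

Let $t^*=t_1\vee t_2$, and put $d_1=x_1-y_1$, $d_0=y_1-y_2$ and $d_2=y_2-x_2$. The inequality $\|h_1+h_2+h_3\|^2\le3\sum_j\|h_j\|^2$ and (5.2) imply
$$U_1(t^*,y_1)+U_2(t^*,y_2)-\varepsilon^{-1}\|d_0\|_{t^*}^2\le M.$$
Since $\|d_0\|_{t^*}\le\|d_0\|_{t_1}$, (5.6), (5.8) and (5.9) give
$$\varepsilon\sum_i\big(|t_i-\hat t|^2+\|x_i-\hat x_i\|^2\big)\le3\eta.$$
Thus $(t_i,x_i)\to(\hat t,\hat x_i)$, and eventually $t_i<T_1$.

Upper semicontinuity, (5.8) and equality in (5.2) now give $\sum_j\|d_j\|_{t^*}^2\le3\|e\|_{\hat t}^2+o(1)$. Also $\sum_jd_j\to3e$. Expanding $\sum_j\|d_j-e\|_{t^*}^2$ yields
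$$d_0,d_1,d_2\to e\quad\text{in }H.\tag{5.10}$$

### Step 4. The viscosity inequalities

Put $\Pi_i(x)=y_i+P(x-x_i)\in E$ and
$$\omega_i(t,x)=\varepsilon^{-1}\|x-\Pi_i(x)\|_t^2+\varphi_i(t,\Pi_i(x)).$$
This is a test function, with
$$\dot\omega_i=-\varepsilon^{-1}|\xi-J\Pi_i(x)(t)|^2+\partial_t\varphi_i(t,\Pi_i(x)).$$
The coefficients of $\dot\omega_i$ are continuous because $E$ is a finite-dimensional subspace of $H_1$.

Let $\phi_i=\bar\chi_i+p_i+\omega_i$. By Lemma 3(b), $u_i-\phi_i$ has a local maximum at $(t_i,x_i)$. By (4.3), there are $\xi_i$ with $\mathcal G_i\phi_i(t_i,x_i,\xi_i)\ge-\eta(1+|\xi_i|^2)$.

Write $B_i,\Sigma_i,F_i$ for the coefficients at $(t_i,x_i,\xi_i,a)$. Put $\zeta=|\xi_1-\xi_2|$ and $Z=1+|\xi_1|^2+|\xi_2|^2$. Adding the two inequalities and using (5.3) gives
$$\big(\tfrac\delta2-o(1)\big)Z\le\sup_a\Big\{\sum_i\mathcal D^a\omega_i(t_i,x_i,\xi_i)+F_1-F_2\Big\}.\tag{5.11}$$
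We estimate the right side uniformly in $a$. No bound on $\xi_i$ is needed.

*Time derivatives.* We have $(\partial_{t_1}+\partial_{t_2})\psi=-\varepsilon^{-1}|Jd_0(t_1)|^2$. By Lemma 3(c) and (5.9),
$$\dot\omega_1+\dot\omega_2\le-\frac{|\xi_1-Jy_1(t_1)|^2+|Jd_0(t_1)|^2+|Jy_2(t_2)-\xi_2|^2}\varepsilon+2\eta\le-\frac{\zeta^2}{4\varepsilon}+o(1).$$

*First derivatives.* At $(t_i,x_i)$,
$$D\omega_i(h)=\tfrac2\varepsilon\langle x_i-y_i,h-Ph\rangle_{t_i}+D_y\varphi_i(Ph).$$
By Lemma 3(c) and (5.10), both $D\omega_1$ and $-D\omega_2$ converge in norm to $\frac2\varepsilon\langle e,\cdot\rangle_{\hat t}$. Hence (4.2) and (A1) give
$$\sum_iD\omega_i(B_i)\le\frac{2L}{3\varepsilon}\Delta(\Delta+\zeta)+o(1)Z\le\frac{(L+2L^2)\Delta^2}\varepsilon+\frac{\zeta^2}{16\varepsilon}+o(1)Z.$$

*Second derivatives.* Apply the matrix inequality in Lemma 3(c) to vectors with zero time components. This gives
$$\tfrac12\sum_iD^2\omega_i[\Sigma_i]\le\frac1\varepsilon\Big(\sum_i\|\Sigma_i-P\Sigma_i\|_{t_i}^2+\|P\Sigma_1-P\Sigma_2\|_{t_1}^2\Big)+o(1)Z.$$
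By (4.2) and (5.7), each of $\Sigma_i$, $P\Sigma_i$ and $\Sigma(t_1,\hat x_i,\xi_i,a)$ is within $o(1)(1+|\xi_i|)$ of $\Sigma(\hat t,\hat x_i,\xi_i,a)$. Using (A1) at time $t_1$ and $2\kappa^2\le\frac1{16}$, the right side is at most
$$\frac{(L\Delta+\kappa\zeta)^2}\varepsilon+o(1)Z\le\frac{2L^2\Delta^2}\varepsilon+\frac{\zeta^2}{16\varepsilon}+o(1)Z.$$

Insert these three estimates into (5.11), and bound $F_1-F_2$ by (4.2) and (5.4). By (5.5),
$$\big(\tfrac\delta4-o(1)\big)Z\le\Big(C_0-\frac1{8\varepsilon}\Big)\zeta^2+\Big(C_0+\frac{L+4L^2}\varepsilon\Big)\Delta^2\le\frac\delta8.$$
Since $Z\ge1$, this is a contradiction. Theorem A(1) is proved. ∎

## 6. The value function

### 6.1 The diagonal and Itô's formula

**Lemma 4.** *Let $dY=\beta\,dr+\varsigma\,dW$ on $[t,T]$, with $Y_t\in L^2(\mathcal F_t;H)$ and square-integrable progressive integrands. Then $JY$ has a jointly measurable version, continuous in $r$, such that for a.e. $s$,*
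$$JY_r(s)=JY_t(s)+\int_t^rJ\beta_{r'}(s)\,dr'+\int_t^rJ\varsigma_{r'}(s)\,dW_{r'}.\tag{6.1}$$
*The diagonal $\xi_s=JY_s(s)$ is square integrable and has a progressive version. For every test function, on $[t,T)$,*
$$d\phi(r,Y_r)=\big(\dot\phi(r,Y_r,\xi_r)+D\phi(\beta_r)+\tfrac12D^2\phi[\varsigma_r]\big)dr+D\phi(\varsigma_r)\,dW_r.\tag{6.2}$$

**Proof.** For elementary integrands, (6.1) is immediate. Doob's inequality for each $s$ gives
$$\mathbb E\int_0^T\sup_r|JY_r(s)|^2ds\le C\,\mathbb E\Big[\|Y_t\|^2+\int_t^T(\|\beta\|^2+\|\varsigma\|^2)dr\Big].$$
The general case follows by completion in $L^2(\Omega\times(0,T);C([t,T];\mathbb R^n))$.

Take partitions with mesh tending to zero, and let $\pi(s)$ be the left endpoint of the interval containing $s$. By dominated convergence,
$$\int_t^T|JY_{\pi(s)}(s)-\xi_s|^2ds\to0\quad\text{a.s. and in }L^1.\tag{6.3}$$
So $\xi$ has a progressive version and is determined by the path of $Y$.

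On a partition interval $[r_j,r_{j+1}]\subset[t,T)$, the increment of $\phi(r,Y_r)$ equals
$$\int_{r_j}^{r_{j+1}}\dot\phi(s,Y_{r_j},JY_{r_j}(s))ds+\phi(r_{j+1},Y_{r_{j+1}})-\phi(r_{j+1},Y_{r_j}).$$
Apply the ordinary Itô formula for $C^2$ functions on $H$ [15] to the last difference, and sum over $j$.

The first integrals converge by (6.3), because $\dot\phi$ is quadratic in $\xi$ with continuous coefficients. The other Lebesgue integrals converge by dominated convergence, since each path has compact range. For the same reason, the quadratic variation of the error in the stochastic integral tends to zero almost surely. This proves (6.2). ∎

### 6.2 Well-posedness and continuity

Apply (6.2) to $e^{-\lambda r}\|x\|_r^2$, and use $2\langle Y,\beta\rangle_r\le\frac\lambda2\|Y\|_r^2+\frac2\lambda\|\beta\|_r^2$. For $t'\le T$,
$$\mathbb E\int_t^{t'}e^{-\lambda r}\big(\tfrac\lambda2\|Y_r\|_r^2+|\xi_r|^2\big)dr\le\mathbb E\|Y_t\|_t^2+\mathbb E\int_t^{t'}e^{-\lambda r}\big(\tfrac2\lambda\|\beta_r\|_r^2+\|\varsigma_r\|_r^2\big)dr.\tag{6.4}$$
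For large $\lambda$, (A1) gives
$$\tfrac2\lambda\|B-B'\|_r^2+\|\Sigma-\Sigma'\|_r^2\le\tfrac14\big(\tfrac\lambda2\|x-x'\|_r^2+|\xi-\xi'|^2\big).$$
Thus the Picard map on progressive pairs $(Y,\xi)$ is a contraction for the norm defined by the left side of (6.4). Equation (2.1) has a unique solution, also for square-integrable random initial data.

Apply these two inequalities to the difference of two solutions with the same control, and then use Doob's inequality. This gives
$$\mathbb E\sup_r\|Y_r-Y'_r\|^2+\mathbb E\int_t^T|\xi-\xi'|^2dr\le C\,\mathbb E\|Y_t-Y'_t\|^2.\tag{6.5}$$
Apply them instead to $Y-x$, comparing the coefficients with their values at $(r,x,Jx(r),\alpha_r)$. This gives
$$\mathbb E\sup_{r\in[t,t']}\|Y_r-x\|^2+\mathbb E\int_t^{t'}|\xi-Jx|^2dr\le C\int_t^{t'}(m^2+\|x\|^2+|Jx|^2)dr.\tag{6.6}$$
By Lemma 1(a), $\Lambda(r,Y_r)$ is a nonnegative local supermartingale. Hence
$$\sup_r\mathbb E\|Y_r\|^{2\ell}\le C(1+\|x\|^{2\ell}).\tag{6.7}$$
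All constants are independent of the control. In particular, $|V|\le C(1+\|x\|^\ell)$.

Let $(t_j,x_j)\to(t,x)$, and let $\alpha_j$ be arbitrary controls. Compare the solutions started at $(t_j,x_j)$ and $(t,x)$, both with control $\alpha_j$. By (6.6) and (6.7), their difference at time $t\vee t_j$ tends to zero in $L^2$, and the rewards earned before that time tend to zero in $L^1$.

By (6.5)–(6.7) and (A2), the remaining expected rewards differ by at most $C\eta+C_\eta\,o(1)$, for every $\eta>0$. Thus $\mathcal R(\cdot,\cdot,\alpha)$ is continuous, uniformly in $\alpha$, and $V$ is continuous. Clearly $V(T,\cdot)=G$.

### 6.3 Dynamic programming

We claim that for every control,
$$\mathcal M_r^\alpha=\int_t^rF(s,Y_s,\xi_s,\alpha_s)ds+V(r,Y_r)$$
is a continuous supermartingale.

Choose a version of $\alpha$ predictable for the raw filtration. Let $\alpha^{r,\omega}$ be obtained by freezing the Brownian path up to time $r$ at $\omega$. It depends only on later increments.

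For almost every $\omega$, freezing commutes with stochastic integration after $r$. This is clear for elementary integrands and extends by the Itô isometry and Fubini's theorem. By (6.3), freezing also commutes with taking diagonals. Uniqueness in (2.1) therefore gives
$$\mathbb E\Big[\int_r^TF\,ds+G(Y_T)\,\Big|\,\mathcal F_r\Big](\omega)=\mathcal R(r,Y_r(\omega),\alpha^{r,\omega}).\tag{6.8}$$
So $\mathbb E[\mathcal M_T^\alpha|\mathcal F_r]\le\mathcal M_r^\alpha$. Taking $r=t$ also shows that controls depending only on increments after the initial time suffice to attain the supremum defining $V$, up to any positive error.

Fix $r\le r'$ and $\epsilon>0$. By equicontinuity and separability, $H$ has a countable Borel partition such that, on each piece, a single control of this kind is $\epsilon$-optimal from time $r'$. Let $\alpha'$ follow $\alpha$ until $r'$ and then use the control assigned to $Y_{r'}$. By (6.8),
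$$\mathbb E[\mathcal M_{r'}^\alpha|\mathcal F_r]\le\mathbb E[\mathcal M_T^{\alpha'}|\mathcal F_r]+\epsilon\le\mathcal M_r^\alpha+\epsilon.$$
This proves the claim. Optional stopping gives, for every stopping time $\tau\in[t,T]$,
$$\mathcal R(t,x,\alpha)\le\mathbb E\mathcal M_\tau^\alpha\le V(t,x).\tag{6.9}$$

### 6.4 The viscosity property

Suppose $V-\phi$ has a local extremum, equal to zero, at $(t,x)$ with $t<T$. Take $\mathcal N=[t,t+h]\times\{\|x'-x\|\le\varrho\}$ so small that the extremum is global on $\mathcal N$ and the derivatives of $\phi$ are bounded there. Let
$$\tau=(t+h)\wedge\inf\{r:\|Y_r-x\|\ge\varrho\}.$$
By (6.6), for fixed $\varrho$ and all small $h$, we have $\mathbb P(\tau=t+h)\ge\frac12$ for every control.

*Subsolution.* Suppose the extremum is a maximum and (2.3) fails. We may then assume $\mathcal G\phi\le-\gamma<0$ on $\mathcal N\times\mathbb R^n$. By (6.2) and (6.9), $\mathcal R(t,x,\alpha)\le V(t,x)-\gamma h/2$ for every control. This is impossible.

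*Supersolution.* Suppose the extremum is a minimum. By Lemma 2, it suffices to rule out that $\mathcal G\phi(t,x,\xi)\ge3\gamma(1+|\xi|^2)$ for some $\gamma>0$ and all $\xi$.

In that case the open sets $\{\xi:\mathcal G^a\phi(t,x,\xi)>2\gamma(1+|\xi|^2)\}$, $a\in A$, cover $\mathbb R^n$. A countable subcover gives a Borel selection $\hat a(\xi)$. By Lemma 1(c), there is $C_0$ such that, on every sufficiently small $\mathcal N$,
$$\mathcal G^{\hat a(\xi')}\phi(r,x',\xi)\ge\gamma(1+|\xi'|^2)-C_0|\xi-\xi'|^2\quad\text{for all }\xi,\xi'.$$
Use the deterministic control $\alpha_r=\hat a(Jx(r))$, and put
$$I=\int_t^{t+h}(1+|Jx(r)|^2)dr,\qquad D=\mathbb E\int_t^\tau|\xi_r-Jx(r)|^2dr<\infty.$$
Then (6.2) and (6.9) give
$$0\ge\tfrac\gamma2I-C_0D.\tag{6.10}$$
On the other hand, (6.1) stopped at $s\wedge\tau$ and the Itô isometry give
$$D\le2\,\mathbb E\int_t^\tau\big(h\|JB_r\|_{L^2(0,T)}^2+\|J\Sigma_r\|_{L^2(t,t+h)}^2\big)dr,$$
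where $B_r,\Sigma_r$ are the coefficients along the solution.

Compact subsets of $L^2(0,T)$ are uniformly square integrable. So for any $\epsilon\in(0,\frac18)$, (A1), (A3) and (4.2) make the integrand at most $\epsilon(1+|\xi_r|^2)$ once $\varrho$ and $h$ are small. Hence $D\le4\epsilon(I+D)$, and so $D\le8\epsilon I$. For small $\epsilon$ this contradicts (6.10).

Thus $V$ is a viscosity solution. Uniqueness follows from comparison, and Theorem A is proved. ∎

## 7. Consistency of the definition

We return to the setting of Theorem B. For a continuous curve $x'$,
$$\partial_t\phi(t',x')=\dot\phi(t',x',Jx'(t')).$$
So $\mathcal G\phi(t',x',Jx'(t'))$ is the classical left side of (3.2), evaluated on $\phi$.

For fixed $t'<T$, the pairs $(x',Jx'(t'))$ with $x'$ continuous are dense in $H\times\mathbb R^n$, because one can add a thin spike at $t'$. By Lemma 1(c), (2.3) is therefore equivalent to
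$$\limsup_{(t',x')\to(t,x),\ x'\in C([0,T])}\mathcal G\phi(t',x',Jx'(t'))\ge0.$$
This is the usual semicontinuous relaxation of a densely defined equation. It loses no information about smooth solutions.

**Proposition.** *Let $u$ be a test function, continuous up to $T$, with $u(T,\cdot)=G$. Then $u$ is a viscosity solution if and only if (3.2) holds for all $t<T$ and all continuous curves $x$.*

**Proof.** We give the subsolution arguments; the supersolution arguments are symmetric.

Suppose (3.2) holds. By density, $\mathcal Gu\equiv0$. At a local maximum $(t,x)$ of $u-\phi$, we have $Du=D\phi$ and $D^2u\le D^2\phi$. So $\mathcal G\phi\ge\dot\phi-\dot u$ there. If (4.3) failed, $(\phi-u)(\cdot,x)$ would strictly decrease just after $t$, which is impossible.

Conversely, let $u$ be a viscosity solution, and suppose $\mathcal Gu(t,x,Jx(t))<0$ for a continuous $x$. Let $\vartheta$ be continuous with $0\le\vartheta\le1=\vartheta(t)$, and put
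$$\phi(t',x')=u(t',x')+j\int_{t'}^T\vartheta\,|Jx'-Jx|^2ds,\qquad j>0.$$
Then $u-\phi$ is maximal at $(t,x)$, and
$$\mathcal G\phi(t,x,\xi)\le\mathcal Gu(t,x,\xi)-j|\xi-Jx(t)|^2+j\sup_a\int_t^T\vartheta\,|J\Sigma(t,x,\xi,a)|^2ds.$$
For large $j$, Lemma 1(c) bounds the first two terms by $-c(1+|\xi|^2)$ with $c>0$. By (A3), the last term is at most $\frac c2(1+|\xi|^2)$ when the support of $\vartheta$ is small. This contradicts (4.3). ∎
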